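\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{data}[equation]{Data}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\renewcommand\k{\Bbbk}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\C{\mathcal{C}}
\newcommand\F{\mathcal{F}}
\newcommand\I{\mathcal{I}}
\newcommand\K{\mathcal{K}}
\newcommand\Z{\mathcal{Z}}
\newcommand\fa{\mathfrak{a}}

\title{Equations of Rees algebras of general binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $n\ge5$, and let $I\subset\k[x_0,x_1]$ be generated by $n$ general forms of sufficiently large degree, in characteristic zero. We determine the bigraded Hilbert function of the Rees algebra of $I$ and the number of its minimal defining equations in every bidegree. In $x$-degree zero, this solves the ideal generation problem for general rational curves of large degree in $\P^r$, for every $r\ge4$.
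\end{abstract}

\maketitle

Let $f_1,\ldots,f_n$ be forms of degree $d$ in $R=\k[x_0,x_1]$ with no common factor, and let $I$ be the ideal they generate. The Rees algebra $R[It]$ is the image of $S=R[T_1,\ldots,T_n]$ under $T_a\mapsto f_at$, and the kernel $\K$ of this map consists of its defining equations. The forms parametrize a rational curve $\C\subset\P^{n-1}$, and $\K$ is the bihomogeneous ideal of the graph of the parametrization. Its part of $T$-degree one is read from the Hilbert--Burch matrix of $I$, and its part of $x$-degree zero is the ideal of $\C$. The basic problem, of interest in both commutative algebra and geometric modeling \cite{cox,dan}, is to find the number and the bidegrees of the minimal generators of $\K$.

Complete answers have mostly required a very special Hilbert--Burch matrix. For $n=3$ they are known when there is a syzygy of degree one \cite{chw} or two \cite{bus,cd}, and Kustin, Polini, and Ulrich \cite{kpu11} treated any $n$ when all columns but one are linear. For arbitrary column degrees, Madsen \cite{mad} found the minimal generators whose $x$-degree is at least the second largest column degree; see also \cite{kpu17,ccd}. For general forms of large degree, however, that range contains only the equations of $T$-degree one.

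Any complete answer must include the minimal generators of the ideal of $\C$. The Hilbert function of a general rational curve was found by Hirschowitz \cite{hir} and by Ballico and Ellia \cite{be}, and is a case of Larson's maximal rank theorem \cite{lar}. Generators are harder. Id\`a determined them for general unions of lines in $\P^3$ \cite{ida90} and for general rational space curves of low degree \cite{ida99}, and Hirschowitz and Simpson \cite{hs} resolved the ideal of a large number of general points. We know of no corresponding result for rational curves of large degree.

In this paper we solve the problem for $n\ge5$ general forms of large degree. Set
\[\nu_j=\binom{n-1+j}{j}-1,\qquad b_{i,j}=\max\{0,\ \nu_j-|jd-i\nu_j|\}.\]
Theorem~\ref{main} says that for $d\ge d_0(n)$ we have $\dim\K_{i,j}=\max\{0,(i+1)\nu_j-jd\}$, and that $\K$ has exactly
\[\max\{0,\ b_{i,j}-n\,b_{i,j-1}\}\]
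minimal generators of $x$-degree $i$ and $T$-degree $j$, for all $i\ge0$ and $j\ge1$. The case $i=0$ gives the generators of the ideal of a general rational curve (Corollary~\ref{curves}). Some restriction on $d$ is necessary (Example~\ref{quintic}). We do not compute $d_0(n)$, and the proof does not cover $n\le4$.

In Section 1, we restate the problem as a maximal rank statement. In Section 2, we show that general points impose independent conditions on the linear syzygies of a rather special union of lines and points. The main tool there is the stationarity lemma of Blomenhofer and Casarotti \cite{bc}, which goes back to \AA dlandsvik and Nenashev.

In Section 3, we prove maximal rank for chains of lines. We use the Horace method \cite{hir} and the embedded points of Hartshorne and Hirschowitz \cite{hh}. The accumulation of free points during a long descent is modeled on \cite{ah}. The alternation between two kinds of restriction to a hyperplane, ending with a sum of line bundles, comes from \cite{hs}; see also \cite{lau}.

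In Section 4, we degenerate the graph into chains and obtain the Hilbert function. In Section 5, we treat the bidegrees in which multiplication by the $x$'s and by the $T$'s both contribute, and we prove the main theorem.

\section{Setup}

The field $\k$ is algebraically closed of characteristic zero. Fix $n\ge5$, and put $r=n-1$ and $m=n-2\ge3$. Let $U=\k[T_1,\ldots,T_n]$, and write
\[N_k=\dim U_k=\nu_k+1,\qquad M_k=N_k-N_{k-1}=\binom{m+k}{m}.\]

\begin{data}\label{data}
Let $f=(f_1:\cdots:f_n):\P^1\to\P^r$ have degree $d$, and let $\K=\K(f)$ be the ideal of its graph. For $j\ge1$, let $\F_j=\ker(U_j\otimes\O_{\P^1}\to\O_{\P^1}(jd))$ and $s_j=jd/\nu_j$. Put $\overline\K=\K/(x_0,x_1)\K$, and let
\[\mu_{i,j}:U_1\otimes\overline\K_{i,j}\to\overline\K_{i,j+1}\]
be multiplication.
\end{data}

The bundle $\F_j$ has rank $\nu_j$ and slope $-s_j$, and $\K_{i,j}=H^0(\F_j(i))$. The sequence $s_j$ is strictly decreasing. The equality $\dim\K_{i,j}=\max\{0,(i+1)\nu_j-jd\}$ holds for all $i$ exactly when $\F_j$ is \emph{balanced}, that is, when the degrees of its summands differ by at most one. In that case $\dim\overline\K_{i,j}$, the number of summands $\O(-i)$, equals $b_{i,j}$. The cokernel of $\mu_{i,j}$ counts the minimal generators of bidegree $(i,j+1)$. So our goal is to show that every $\F_j$ is balanced and every $\mu_{i,j}$ has maximal rank.

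\begin{lem}\label{easy}
Assume Data~\ref{data}. If $\F_j$ and $\F_{j+1}$ are balanced and $s_j\le i$, then $\mu_{i,j}$ is surjective.
\end{lem}

\begin{proof}
For $k=j,j+1$ we have $H^1(\F_k(i-1))=0$, so the Koszul complex of $x_0,x_1$ identifies $\overline\K_{i,k}$ with $H^1(\F_k(i-2))$. The map $U_1\otimes\F_j\to\F_{j+1}$ is onto, because the ideal of a point is generated by linear forms. Hence it is onto on $H^1$ of every twist.
\end{proof}

Most statements below concern a sequence of situations in which a degree $j$ or $k$ tends to infinity, and they assert a conclusion for all but finitely many terms. The symbols $O,o,\sim,\asymp,\gtrsim$ refer to this sequence. Since the sequence is arbitrary, the conclusions are uniform in the remaining parameters.

We use specialization in the usual way. If linear conditions vary in an irreducible family, their general solution space is no larger than any space containing all limits of solutions along a one-parameter subfamily. The lower bounds we need come from counting conditions, so we only prove upper bounds.

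\begin{dfn}
A \emph{chain} of degree $e$ from $P_0$ to $P_e$ is the union of the lines $L_a=\overline{P_{a-1}P_a}$ for $1\le a\le e$. For $e=0$ it is a point. Some indices $a\ge3$, at least five apart, may be \emph{marked}. For these, $P_a$ is required to lie in the plane of the three preceding vertices. Then $L_{a-2},L_{a-1},L_a$ form a \emph{triangle}, and $L_{a-2}\cap L_a$ is an \emph{extra node}. A chain is \emph{sparse} if the gaps between its marks are $\gtrsim j^{1/5}$. It is \emph{short} if it is unmarked of degree $2$ or $3$.
\end{dfn}

Chains with given marks form an irreducible family. The extra nodes of a general chain are general points, independent of its two ends. If a general chain $C$ has $g$ extra nodes, then $\chi(\O_C(k))=ke+1-g$ and $H^1(\O_C(1))=0$. The degree of a union of lines and points means its number of lines.

\section{Linear syzygies and general points}

We work in $\P^m$, with coordinates $T_1,\ldots,T_r$. The aim is Proposition~\ref{points}, which will handle the restrictions to a hyperplane in Section 3. We begin with a version of the stationarity lemma of \cite{bc}.

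Let $A$ be a finite-dimensional vector space mapping to the sections of a bundle of rank $q$ on an irreducible variety. For $A'\subset A$, let $\rho(A')$ be the dimension of its image in a general fiber. Let $A_z\subset A$ be the subspace vanishing at $z$ general points.

\begin{lem}\label{stat}
Among any $q+1$ consecutive nonnegative integers there is a $z$ such that $\dim A_z=\dim A'-z\rho(A')$ for some subspace $A'\subset A$. If a group acts compatibly on all the data, $A'$ may be chosen invariant.
\end{lem}

\begin{proof}
The numbers $\rho(A_z)$ are nonincreasing and lie in $[0,q]$, so $\rho(A_z)=\rho(A_{z+1})$ for some $z$ in the given range. Adding one general point and removing another therefore does not change the image of $A_z$ in a general fiber. By repeated exchange, this image is independent of the $z$ general points.

Let $A'$ be the span of all the spaces $A_z$ of general dimension. It is invariant, and it is spanned by finitely many general $A_z$, so $\rho(A')=\rho(A_z)$. Each subspace between $A_z$ and $A'$ has the same value of $\rho$. Hence each of the $z$ points in turn imposes $\rho(A')$ conditions on $A'$.
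\end{proof}

\begin{dfn}
Let $k\to\infty$. A reduced union $Y\subset\P^m$ of lines and points is \emph{admissible} if $\deg Y\le(1-\epsilon)k^{m-1}/m!$ for some fixed $\epsilon>0$, and its components can be divided into boundedly many groups as follows. One group is a general union of $o(k^{m-1})$ unmarked chains. Each other group consists of $o(k^{m-1})$ general lines or $o(k^m)$ general points. Each group need only be general when taken by itself.
\end{dfn}

Recall that the regularity of a union of schemes with finite pairwise intersections is at most the sum of their regularities \cite[Corollary~1.9]{sid}. The next lemma holds in any dimension $m\ge3$.

\begin{lem}\label{adm}
If $Y$ is admissible, then its ideal has regularity at most $(1-\epsilon')k$ for some fixed $\epsilon'>0$. A hypersurface of bounded degree contains only $O(1)$ components of $Y$.
\end{lem}

\begin{proof}
Fix $u$. Apply Lemma~\ref{stat} to the forms of degree $t\ge u$ and the family of unmarked chains of degree $u$, so that $q=ut+1$. The only $\mathrm{GL}_r$-invariant subspaces are $0$ and the whole space. Thus $z$ general chains impose independent conditions as soon as $q(z+q)<M_t$, and their union is then $(t+1)$-regular. Since $q^2=o(M_t)$, such a union of total degree at most $\lambda k^{m-1}/m!$ has regularity at most $(\lambda^{1/(m-1)}+o(1))k$.

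Cut the chains of $Y$ into blocks of $u$ lines by removing every $(u+1)$st line. The incomplete blocks form two groups of $o(k^{m-1})$ general lines. These and the other small groups have regularity $o(k)$. Adding the regularities of the blocks, the removed lines, and the small groups gives
\[\bigl((1-\epsilon)^{1/(m-1)}+u^{-1/(m-1)}+o(1)\bigr)k.\]
Take $u$ large. For the last claim, $Y$ is a union of boundedly many sets of general lines or points, and a hypersurface of degree $\delta$ contains fewer than $M_\delta$ members of each.
\end{proof}

For a vector $s=(s_1,\ldots,s_r)$ of forms, put $\eta(s)=T_1s_1+\cdots+T_rs_r$.

\begin{prop}\label{points}
Let $Y$ be admissible with ideal $\fa$, and put $\Delta=\dim\fa_k-\dim\fa_{k-1}$. Define $A$ and $q$ in one of the following ways.
\begin{itemize}
\item[(a)] $A=\{s\in\fa_k^{\oplus r}\mid\eta(s)=0\}$ and $q=m$.
\item[(b)] $A=\{s\in\fa_k^{\oplus r}\mid\eta(s)|_\Sigma=0\}$ and $q=r$. Here $Y\cup\Sigma$ is admissible, $\Sigma$ shares no line with $Y$, and the number $\xi$ of conditions imposed by $\Sigma$ on $\fa_{k+1}$ satisfies
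\[\xi\ge k\deg\Sigma,\qquad k^{3/2}\le\xi\le\tfrac rm\Delta-k^{3/2}.\]
\end{itemize}
Then $\dim A_z=\max\{0,\dim A-qz\}$ for all $z$.
\end{prop}

\begin{proof}
In case (a), $A$ is a space of sections of $\Omega_{\P^m}(k+1)$, so in both cases $q$ is the rank of the ambient bundle. Put $P=\dim\fa_k$. By Lemma~\ref{adm}, $\Delta=M_k-M_{k-1}-\deg Y\asymp k^{m-1}$, and $\eta$ maps $\fa_k^{\oplus r}$ onto $\fa_{k+1}$. So $\dim A=mP-(1+o(1))\Delta$ in case (a), and $\dim A=rP-\xi$ in case (b).

\emph{Step 1. If $A'\subset A$ and $0<\rho=\rho(A')<q$, then $\frac\rho q\dim A-\dim A'\gtrsim k^{3/2}$.}

We first claim that the image of $\fa_k$ modulo any irreducible form $F$ has dimension at least $\Delta-O(k)$. Some element of $\fa$ of degree at most $(1-\epsilon')k$ is not divisible by $F$. If $\deg F$ exceeds a sufficiently large constant, the multiples of this element already give dimension at least $\Delta$. If $\deg F$ is bounded, $\fa:F$ is the ideal of $Y$ with $O(1)$ components removed. Then $\dim(\fa\cap(F))_k\le\dim\fa_{k-1}+O(k)$, which proves the claim.

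Write the Pl\"ucker coordinates of the generic span of $A'$ as forms without a common factor. Suppose they are not constant. Choose a nonzero one and an irreducible factor $F$ of it. The corresponding coordinate projection embeds $A'$ in $\fa_k^{\oplus\rho}$, with rank less than $\rho$ along $F=0$. So one summand $\fa_k$ meets the image only in multiples of $F$, and
\[\dim A'\le\rho P-\Delta+O(k).\]
This suffices in both cases.

If the coordinates are constant, then $A'\subset W\otimes\fa_k$ with $W\subset\k^r$ of dimension $\rho$. This is only possible in case (b). For $0\ne w\in W$, the linear form $\eta(w)$ vanishes on $O(1)$ components of $\Sigma$. Thus membership in $A$ imposes at least $\xi-\deg\Sigma-O(k)$ conditions on $w\otimes\fa_k$. Hence $\dim A'\le\rho P-(1-o(1))\xi$, which again suffices.

\emph{Step 2. If $A^*\subset A$ has codimension $O(k)$ and $q^2\le|\dim A^*-qz|=O(k)$, then $\dim A^*_z=\max\{0,\dim A^*-qz\}$.}

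Apply Lemma~\ref{stat} to $A^*$, on the interval $[z,z+q]$ or $[z-q,z]$ according as $\dim A^*-qz$ is positive or negative. We get $z'$ and $A'$ with $\dim A^*_{z'}=\dim A'-z'\rho(A')\ge0$. Step 1 forces $\rho(A')\in\{0,q\}$. So $A^*_{z'}$ has the expected dimension, and then so does $A^*_z$.

\emph{Step 3. The remaining values of $z$.}

It suffices to treat those $z$ for which $\chi=\dim A-qz$ satisfies $|\chi|<q$. Put $w=q^2+q$. Choose distinct points $Q_1,\ldots,Q_w$ outside $Y$, which in case (b) are smooth points of $\Sigma$. Let $\ell_a$ be a general line through $Q_a$. Write $\langle s,Q_a\rangle$ for the dot product of $s$ with a coordinate vector of $Q_a$. For $s\in A$, this is a form of degree $k$ vanishing at $Q_a$.

Let $A^\circ\subset A$ be the subspace vanishing on all the $\ell_a$. Its codimension is $w(q(k+1)-1)$. Indeed, adding these lines raises regularity by only $O(1)$. So in case (a), $A$ surjects onto $\bigoplus H^0(\Omega(k+1)|_{\ell_a})$. In case (b), vectors of forms vanishing on $Y\cup\Sigma$ give all restrictions to the $\ell_a$ that vanish at the $Q_a$, and the sections from case (a) give all values at the $Q_a$ that are killed by $\eta$.

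Let $A^a\subset A^\circ$ be the subspace on which $\langle s,Q_a\rangle$ is singular along $\ell_a$. Its codimension in $A^\circ$ is $\asymp k$. For the lower bound, multiply a suitable Koszul relation of the variables by forms of degree $k-1$ vanishing on $Y\cup\bigcup\ell_b$. By regularity, these forms have arbitrary normal derivatives along $\ell_a$.

Put $z^\circ=z-w(k+1)$. Step 2 gives $\dim A^\circ_{z^\circ}=\chi+w$ and $A^a_{z^\circ}=0$. Keep $z^\circ$ of the points general. For each $a$, place $k$ further points on $\ell_a\setminus\{Q_a\}$, and let one more approach another point $p_a\in\ell_a$ in a direction $v_a$. Throughout the family, $\langle s,Q_a\rangle$ has $k+1$ zeros on $\ell_a$, so it vanishes on $\ell_a$. Every limit section therefore lies in $A^\circ_{z^\circ}$ and satisfies
\[\partial_{v_a}\langle s,Q_a\rangle(p_a)=0\qquad(1\le a\le w).\]
Since $A^a_{z^\circ}=0$, for general $(p_a,v_a)$ each of these conditions lowers the dimension by one, until it reaches zero. This leaves $\max\{0,\chi\}$.
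\end{proof}

\section{Chains of lines}

A \emph{configuration} in $\P^r$ is a disjoint union of a sparse chain, called the long chain, some short chains, and some points. In this section we prove the following theorem. We regard $\Omega(j+1)$ as the kernel of $U_1\otimes\O(j)\to\O(j+1)$ on $\P^r$.

\begin{thm}\label{chains}
Let $j\to\infty$, and let $D$ be a general configuration with $O(j)$ points. Then $h^0(\I_D\otimes E)=\max\{0,\chi(\I_D\otimes E)\}$ in each of the following cases.
\begin{itemize}
\item[(a)] $E=\O(j)$, and $D$ has $O(j^{m-1/4})$ short chains.
\item[(b)] $E=\Omega(j+1)$, $D$ has no short chains, and its marks are among the last $O(j^{3/2})$ indices.
\end{itemize}
\end{thm}

Vanishing of $H^1$ passes to a shorter chain, and vanishing of $H^0$ to a longer one. By lengthening or shortening the long chain at its beginning, we may assume that $\chi(\I_D\otimes E)=O(j)$.

\subsection{Moving lines into a hyperplane}

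Let $H=\{T_n=0\}\cong\P^m$. Write $\chi_k(D)=N_k-\chi(\O_D(k))$, and for $\Theta\subset H$ write $\chi^H_k(\Theta)=M_k-\chi(\O_\Theta(k))$. Put $\psi_k=r\chi_k-\chi_{k+1}$. Then $\chi(\I_D\otimes\Omega(k+1))=\chi_k(D)+\psi_k(D)$, and
\begin{equation}\label{diff}
\chi_k(D)-\chi_{k-1}(D)=M_k-\deg D,\qquad\psi_{k-1}(D)=m\chi_{k-1}(D)-(M_k-\deg D).
\end{equation}

\begin{rmk}\label{fill}
A short chain lowers $\chi_k$ by $2k+1$ or $3k+1$, and lowers $\psi_k$ by $m(2k+1)-2$ or $m(3k+1)-3$. Both pairs are coprime. So we can attain a prescribed value of $\chi_k$, or of $\psi_k$, by taking a long chain that falls short by a suitable multiple of $k^2$ and adding $O(k)$ short chains. This leaves freedom to end the long chain away from the marks.

Similarly, one more unmarked line lowers $\chi_k$ by $k$ and $\psi_k$ by $mk-1$, while a point lowers them by $1$ and $m$. So for an unmarked long chain we may use at most $mk$ points in place of the short chains.
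\end{rmk}

To \emph{flatten} $D$ is to specialize some of its vertices into $H$, so that it becomes $D'\cup Y$. Here $Y$ is the union of the lines lying in $H$, and $D'$ is a configuration whose long chain is an initial segment of the old one. Old short chains may be put into $H$. New ones may be split off from the discarded segment, by keeping their inner vertices outside $H$. Only end vertices of $D'$ may lie in $H$, and the four vertices defining a triangle go into $H$ together or not at all.

We also allow \emph{crossings}: a vertex $P_a$ of $Y$ is chosen in the plane spanned by $P_{a-1}$ and another line $L'\subset H$, so that $L_a$ meets $L'$. The lines used for this are kept apart along the chain, and away from triangles and from the ends of $D'$. Each $L'$ is used $O(1)$ times. All other choices are general. The \emph{trace} is the reduced scheme $\Theta=Y\cup(D'\cap H)$.

\begin{lem}\label{flat}
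Let $X$ be the set of crossing points of a flattening.
\begin{itemize}
\item[(a)] The specialization can be chosen so that whenever $T_nF$ is a limit of forms vanishing on $D$, the form $F$ vanishes on $D'\cup X$. This also holds for crossings of $Y$ with a fixed curve in $H$ on which the forms vanish.
\item[(b)] If all crossings are between lines of $Y$, then $\chi_k(D)=\chi^H_k(\Theta)+\chi_{k-1}(D'\cup X)$ for all $k$.
\item[(c)] Suppose that $\deg Y\le(1-\epsilon)k^{m-1}/m!$, that $Y$ involves $o(k^{m-1})$ chains, marks and crossings, and that $D'$ has $o(k^m)$ marks and short chains. Then $\Theta$ is the union of an admissible set containing $Y$ and of points that are general with respect to this set.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix a vector $v\notin H$. Replace each newly specialized vertex $P_a$ by $P_a+t\sigma_av$, where the scalars $\sigma_a$ are general subject to the linear relations of the triangles. For $x\in X$, the two lines through $x$ now pass through $x+t\sigma v$ and $x+t\sigma'v$, with $\sigma\ne\sigma'$. So the derivative of the limit form in the direction $v$ vanishes at $x$. This says $F(x)=0$.

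(b) If $D'$ and $Y$ share $p$ vertices, then
\begin{align*}
\chi(\O_D(k))&=\chi(\O_{D'}(k))+\chi(\O_Y(k))+|X|-p,\\
\chi(\O_\Theta(k))&=\chi(\O_Y(k))+\deg D'-p.
\end{align*}
Subtracting gives the formula.

(c) The lines of $Y$ with no vertex constrained to a plane form a general union of unmarked chains. The other lines fall into boundedly many general groups, since each $L'$ is used $O(1)$ times. The same is true of the points where the triangles and short chains of $D'$ meet $H$.

The points $z_a=L_a\cap H$ of the long chain of $D'$ can be prescribed freely, apart from the last one and from the collinearity required by each triangle. Indeed, choose $P_0\notin H$ and then choose $P_a$ on $\overline{P_{a-1}z_a}$. So the remaining points of $\Theta$ are general.
\end{proof}

\subsection{The Hilbert function}

\begin{proof}[Proof of Theorem~\ref{chains}(a)]
Starting with $D^{(j)}=D$, we construct general configurations $D^{(k)}$ with $z_k=z_j+j-k$ points, and with $\chi_k(D^{(k)})=0$ for $k<j$. We stop when $z_k\ge N_k/2$, which happens at some $k\asymp j^{1/r}$.

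Suppose $z_k<N_k/2$. Then $\deg D^{(k)}\sim(N_k-z_k)/k$, so
\[(\tfrac1{2r}-o(1))M_k\le\deg D^{(k)}\le(\tfrac1r+o(1))M_k.\]
Flatten $D^{(k)}$ with a single crossing. Put into $H$ the short chains created in the previous step, and also $\lceil j^{m-9/8}\rceil$ of the original short chains, or all that remain. The original ones are gone after $O(j^{7/8})$ steps. By Remark~\ref{fill}, choose the new long chain and $O(k)$ new short chains so that $D^{(k-1)}=D'\cup X$ has $\chi_{k-1}=0$. This configuration is general up to a change of coordinates, because $X$ is one general point of $H$.

By \eqref{diff}, $\deg Y\sim(M_k-\deg D^{(k)})/k$. This is $\asymp k^{m-1}$, so there is room for the new short chains. It is also at most $(1-\frac1{3r})k^{m-1}/m!$. By Lemmas~\ref{flat}(c) and~\ref{adm}, the trace has maximal rank in degree $k$. Lemma~\ref{flat}(a,b) now gives
\[h^0(\I_{D^{(k)}}(k))\le\max\{0,\chi_k(D^{(k)})\}+h^0(\I_{D^{(k-1)}}(k-1)).\]
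When we stop, the one-dimensional part of $D^{(k)}$ has degree at most $(\frac12+o(1))N_k/k$, and it is admissible in $\P^r$. It imposes independent conditions by Lemma~\ref{adm}. The points are general and $\chi_k=0$, so $h^0(\I_{D^{(k)}}(k))=0$.
\end{proof}

\subsection{Linear syzygies}

A section of $\Omega(j+1)$ is a relation $\eta(u)+T_nv=0$. We restrict $u$ and $v$ to $H$ in turn, flattening just enough each time to force the restriction to vanish. The number of lines needed for $u$ gradually shrinks. Just before it reaches zero, we finish with Proposition~\ref{points}(b).

\begin{proof}[Proof of Theorem~\ref{chains}(b)]
Put $\beta=\chi_j(D)$ and $\chi=\beta+\psi_j(D)=O(j)$. Then $\deg D\sim M_j/r$, and \eqref{diff} gives $r\beta=M_{j+1}-\deg D+O(j)$.

We shall construct successive flattenings $D_{\ell-1}\rightsquigarrow D_\ell\cup Y_\ell$ for $0\le\ell\le L+1$, where $L$ is even and $D_{-1}=D_{-2}=D$. Let $X_\ell$ be the set of crossings between $Y_{\ell-1}$ and $Y_\ell$; there will be no others. Sets $X_\ell$ and $Y_\ell$ with negative index are empty. With $k=k(\ell)=j-\lfloor\ell/2\rfloor$, we require for $0\le\ell\le L$ that
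\begin{equation}\label{levels}
\psi_{k-1}(D_\ell\cup X_\ell)=-\beta\quad(\ell\text{ even}),\qquad\chi_{k-1}(D_\ell\cup X_\ell)=\beta\quad(\ell\text{ odd}),
\end{equation}
that $|X_\ell|=O(j)$, and that $X_0=X_L=X_{L+1}=\emptyset$. All triangles will lie in $Y_0$.

\emph{Step 1. Choice of the numerical data.} Let $c_\ell$ be the number of short chains in $D_\ell$. For even $\ell$, put $\phi_\ell=M_k-\deg D_\ell$. By \eqref{diff}, the first condition in \eqref{levels} reads $\chi_{k-1}(D_\ell\cup X_\ell)=(\phi_\ell-\beta)/m$. Solving for the degree gives
\begin{equation}\label{phi}
\phi_\ell=\phi(k)+\frac{mc_\ell}{m(k-1)-1}+O(1),\quad\text{where}\quad\phi(k)=M_k-\frac{mN_{k-1}-M_k+\beta}{m(k-1)-1}.
\end{equation}
The same computation for $D$ gives $\phi(j+1)=r\beta+O(j)$. Put $\omega(k)=m^2M_k/(rk)$. For $j/2\le k\le j+1$ we have
\[\phi(k)=\tfrac mrM_k+O(j^{m-1}),\qquad\phi(k+1)-\phi(k)=\omega(k)+O(j^{m-2}).\]
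Put $\theta=j^{m-5/4}$. Let $k_*$ be the least integer $k\ge j/2$ with $\phi(k)-\beta\ge-2\theta$, and put $L=2(j-k_*)$. Then $k_*/j\to r^{-1/m}>1/2$, and $\phi(k_*)-\beta\le\omega(k_*)-2\theta+o(\theta)$.

By Remark~\ref{fill}, satisfy \eqref{levels} for $\ell=0$ using $O(j)$ short chains. For $\ell=L$, keep these, add $\lfloor4k_*\theta\rfloor$ more if $\phi(k_*)-\beta<2\theta$, and then add $O(j)$ more to satisfy \eqref{levels}. Thus $c_L=O(j^{m-1/4})$, and \eqref{phi} gives
\begin{equation}\label{tune}
\theta\le\phi_L-\beta\le\omega(k_*)-\theta.
\end{equation}
Distribute the creation of the $c_L-c_0$ additional short chains evenly over the even levels $2\le\ell\le2j^{7/8}$. For $0<\ell<L$, choose the length of the long chain and the number $|X_\ell|\le mj$ by the second part of Remark~\ref{fill}. Finally, choose $D_{L+1}$, with $O(j)$ further short chains, so that $\chi_{k_*-2}(D_{L+1})=0$.

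\emph{Step 2. The flattenings exist.} Put $y_\ell=\deg D_{\ell-1}-\deg D_\ell$. Comparing consecutive conditions in \eqref{levels} and using \eqref{diff}, we find
\begin{equation}\label{sizes}
\begin{aligned}
(k-1)y_\ell&=(r\beta-\phi_{\ell-1})/m+O(j)&&(\ell<L\text{ odd}),\\
\chi_k(D_\ell\cup X_\ell)-\chi_k(D_{\ell-1}\cup X_{\ell-1})&=r(\phi_\ell-\beta)/m&&(\ell\le L\text{ even}).
\end{aligned}
\end{equation}
The left side of the second equation is $ky_\ell+o(j^{m-1})$. For $\ell=L$ it is exactly $k_*y_L+|X_{L-1}|$, so $y_L>0$ by \eqref{tune}. For $\ell<L$, both right sides are $\gtrsim j^{m-1}$, by the estimate for $\phi(k+1)-\phi(k)$. Hence $y_\ell\gtrsim j^{m-2}\ge j$. Adding consecutive equations gives
\begin{equation}\label{pair}
y_{\ell-1}+y_\ell\sim\tfrac mr\,M_k/k\qquad(0\le\ell\le L).
\end{equation}
Moreover, $y_\ell\asymp j^{m-1}$ for even $\ell\le2j^{7/8}$. So $Y_0$ can contain all the triangles, and there is room to split off the short chains. From \eqref{diff} and $\chi_{k_*-1}(D_L)=O(j^{m-1})$ we also get
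\begin{equation}\label{last}
y_{L+1}=\tfrac mr\,M_{k_*}/k_*+O(j^{m-2}).
\end{equation}

For $0<\ell<L$, one of $Y_{\ell-1},Y_\ell$ has $\gtrsim j^2$ lines and the other has $\gtrsim j$. We create $X_\ell$ by making $|X_\ell|$ lines of the larger one cross lines of the smaller one, using each of the latter $O(1)$ times. Then $X_\ell$ is a union of boundedly many sets of general points. Fix a general arrangement of this kind in $H$. Each $D_\ell$ is general subject to its prescribed end vertices in $H$.

\emph{Step 3. The descent.} For $0\le\ell\le L$, put $\Theta_\ell=Y_{\ell-1}\cup Y_\ell\cup X_{\ell-2}\cup(D_\ell\cap H)$. By \eqref{pair} and the proof of Lemma~\ref{flat}(c), this is an admissible set together with general points. Lemma~\ref{flat}(b), applied to two flattenings at once, gives
\[\chi^H_t(\Theta_\ell)=\chi_t(D_{\ell-2}\cup X_{\ell-2})-\chi_{t-1}(D_\ell\cup X_\ell)\quad\text{for all }t.\]
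By \eqref{levels}, $\chi^H_k(\Theta_\ell)=0$ for odd $\ell$, so no nonzero form of degree $k$ on $H$ vanishes on $\Theta_\ell$. For even $\ell$, the number $r\chi^H_k(\Theta_\ell)-\chi^H_{k+1}(\Theta_\ell)$ equals $\chi$ if $\ell=0$, and zero otherwise. By Proposition~\ref{points}(a), $h^0(\I_{\Theta_\ell}\otimes\Omega_H(k+1))$ is then $\max\{0,\chi\}$ or zero, respectively.

Let $W_\ell$ be the space of pairs $(u,v)$ of the form
\begin{align*}
u&\in U_k^{\oplus r},&v&\in U_k,&\eta(u)+T_nv&=0&&(\ell\text{ even}),\\
u&\in U_k,&v&\in U_{k-1}^{\oplus r},&u+\eta(v)&=0&&(\ell\text{ odd}),
\end{align*}
such that $u$ vanishes on $D_{\ell-1}\cup Y_{\ell-1}\cup X_{\ell-2}$ and $v$ vanishes on $D_{\ell-1}\cup X_{\ell-1}$. Thus $W_0=H^0(\I_D\otimes\Omega(j+1))$. Flatten $D_{\ell-1}$. For a limit pair, $u|_H$ vanishes on $\Theta_\ell$, and for even $\ell$ it is a section of $\Omega_H(k+1)$. If $u|_H=0$, then $(v,u/T_n)\in W_{\ell+1}$ by Lemma~\ref{flat}(a). Therefore
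\[\dim W_0\le\max\{0,\chi\}+\dim W_{L+1}.\]

\emph{Step 4. $W_{L+1}=0$.} Flatten $D_L$, and let $(u,v)$ be a limit pair. This time we restrict $v$ to $H$. It vanishes on $\Theta=Y_{L+1}\cup(D_{L+1}\cap H)$, and $\eta(v)=-u$ vanishes on $\Sigma=Y_L\cup X_{L-1}$. We apply Proposition~\ref{points}(b) in degree $k_*-1$, taking for $Y$ the admissible part of $\Theta$. By \eqref{sizes} and \eqref{last},
\[\xi=k_*y_L+|X_{L-1}|=\tfrac rm(\phi_L-\beta),\qquad\Delta=\omega(k_*)+O(j^{m-2}).\]
In particular $y_L=O(j^{m-2})$, so $Y\cup\Sigma$ is admissible. The bounds on $\xi$ follow from \eqref{tune}, since $j^{3/2}$ and $j^{m-2}$ are $o(\theta)$. The expected dimension is
\[r\chi^H_{k_*-1}(\Theta)-\xi=r\chi_{k_*-1}(D_L)-\xi=0.\]
Hence $v|_H=0$. The entries of $v/T_n$ have degree $k_*-2$ and vanish on the general configuration $D_{L+1}$. They are zero by part (a).
\end{proof}

\section{The Hilbert function of the Rees algebra}

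We now pass from chains to graphs. Each chain split off from the graph will lower the $x$-degree by one.

Let $E$ be $\O(j)$ or $\Omega(j+1)$. Let $q$ be its rank, $c$ its degree, and $\nu=h^0(E)-q$. The pair $(q,c)$ is $(1,j)$ or $(r,rj-1)$, so $q$ and $c$ are coprime. Let $x$ be an affine coordinate on $\P^1$, and consider polynomials $s\in H^0(E)[x]_{\le i}$. By $s(\infty)$ and $s'(\infty)$ we mean the coefficients of $x^i$ and $x^{i-1}$. We say that $s$ \emph{vanishes along} $f$ if $s(x)$ vanishes at $f(x)$ for all $x$. This amounts to $cd+q(i+1)$ linear conditions. For $E=\O(j)$, their solution space is $\K_{i,j}$.

\begin{lem}\label{split}
Let $f'$ be a map of degree $d'$, let $p\in\P^1$, and let $G$ be a general chain of degree $e$ from $f'(p)$ to a point $o$, with set of extra nodes $X$. There is a family of maps $f_t$ of degree $d'+e$, with $f_t(p)\to o$ and $f_t(x)\to f'(x)$ for $x\ne p$, having the following property. Every limit $s$ of polynomials vanishing along $f_t$ vanishes along $f'$ and satisfies
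\[s(p)|_G=0,\qquad s'(p)|_X=0.\]
The same holds for several chains, or smooth rational curves, attached at distinct points $p$.
\end{lem}

\begin{proof}
Glue $G$ to $\P^1$ at $p$, and deform this nodal curve, smoothing all nodes except those in $X$. The pullback of $\O_{\P^r}(1)$ has $H^1=0$, so the map to $\P^r$ extends to the family. Normalizing the remaining nodes gives a family of curves of genus zero. The contraction of its special fiber onto $\P^1$ extends, and identifies the other fibers with $\P^1$. We may arrange that a section through $o$ maps to $p$.

All assertions except the last equation follow by continuity. For each point of $X$, there are distinct $x_t,x_t'$ tending to $p$ such that $f_t(x_t)=f_t(x'_t)$ tends to that point. Both $s_t(x_t)$ and $s_t(x_t')$ vanish at $f_t(x_t)$. Take their difference quotient.
\end{proof}

We call this \emph{splitting off} $G$ at $p$. Any data attached at $f_t(0)$ or $f_t(\infty)$ are carried along by projective transformations tending to the identity.

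The arbitrary subspace $B$ in the next statement will be needed in Section 5.

\begin{prop}\label{fibers}
Let $j\to\infty$, $i\ge1$, $d\ge0$, and $\lambda=j^{m-1/4}$. Suppose we are given:
\begin{itemize}
\item[(i)] a general set $\{o\}\cup X_0$ of $O(j)$ points, and any subspace $B\subset H^0(E)$ vanishing on it with $\dim B\le(i-1)\lambda$;
\item[(ii)] a general map $f$ of degree $d$ with $f(0)=o$, and a general set $X$ of $O(j)$ points;
\item[(iii)] a general sparse chain $G$ starting at $f(\infty)$, of degree $e\le\nu/c-j^{3/2}$, with $g$ extra nodes.
\end{itemize}
If $E=\Omega(j+1)$, assume that $B=0$ and $e=O(j^{6/5})$. Then the polynomials $s\in H^0(E)[x]_{\le i}$ that vanish along $f$ and satisfy
\[s(0)\in B,\qquad s'(0)|_{X_0}=0,\qquad s(\infty)|_{G\cup X}=0\]
form a space of dimension $\max\{0,\chi\}$, where $\chi=i\nu+\dim B-c(d+e)+q(g-|X|-|X_0|)$.
\end{prop}

\begin{proof}
Suppose $i\ge2$. Split off at $\infty$ a chain $G'$ of degree $e'$, with a set $X'$ of $g'$ extra nodes. Place its marks sparsely, starting next to $G$. By Theorem~\ref{chains} for $G'\cup G\cup X$, the limit $s(\infty)$ lies in a space of dimension $\max\{0,\chi'\}$, where
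\[\chi'=\nu-c(e+e')+q(g+g'-|X|).\]
If $s(\infty)=0$, then $s$ solves the same problem with $i-1$, $d-e'$, $X'$ in place of $i$, $d$, $X$, and with $e=0$. The expected dimension for that problem is $\chi-\chi'$. We choose $e'$ and $g'$ so that $\chi'=0$, in one of two ways.

If $e>0$ or $\dim B\le2\lambda$, take $0\le g'<c$. Then $e'\gtrsim j^{3/2}$, so there is room for the marks.

Otherwise $q=1$, and we take $\lambda\le g'\le2\lambda$. There is room because $e'\asymp j^m$. We then transfer the conditions at $X'$ from $\infty$ to $0$. Automorphisms of $\P^1$ fixing $0$ preserve the conditions at $0$, so these conditions may equally be written $s(p)|_{X'}=0$ for any $p\ne0$. Let $p\to0$. As the points of $X'$ are general, this replaces $B$ by a subspace of codimension $g'$, and $X'$ by the empty set.

If the required $e'$ exceeds $d$, take instead $e'=d$ and the least $g'\ge0$ with $\chi'\ge0$, and treat $X'$ as before. When this $g'$ is positive, $d\ge\nu/c-e-O(1)$, so there is again room. In all later steps the map is constant and $e'=g'=0$. Every expected dimension that occurs is then nonnegative, and they add up to $\chi$. If this never happens, all the $\chi'$ are zero, and we reach $i=1$ with $\dim B\le2\lambda$.

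Finally let $i=1$, and write $s=u+xv$. Put $\chi_0=\chi-\dim B$. Split off a chain $G'$ of the full degree $d$, with $g'=\min\{\dim B,\max\{0,-\chi_0\}\}$ extra nodes. If $g'>0$, then $e=0$ and $d\gtrsim j^m$, so this is possible. In the limit, $v$ vanishes on $G'\cup G\cup X\cup X_0$, so it lies in a space of dimension $\max\{0,\chi_0+g'\}$. If $v=0$, then $u\in B$ vanishes at $g'$ general points. The total dimension is at most $\max\{0,\chi_0+g'\}+\dim B-g'=\max\{0,\chi\}$.
\end{proof}

Taking $B=0$ and dividing by $x$ gives the following.

\begin{cor}\label{unmixed}
Let $i\ge0$, and let $f,G,X,X_0$ be as in Proposition~\ref{fibers}. The polynomials $s\in H^0(E)[x]_{\le i}$ that vanish along $f$ and satisfy $s(0)|_{X_0}=0$ and $s(\infty)|_{G\cup X}=0$ form a space of dimension
\[\max\{0,\ (i+1)\nu-c(d+e)+q(g-|X|-|X_0|)\}.\]
In particular, for all large $j$ and every $d$, the bundle $\F_j$ of a general map is balanced.
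\end{cor}

For the finitely many remaining $j$ we use the maximal rank theorem for rational curves \cite{hir,be,lar}: a general rational curve of degree $e$ in $\P^m$, $m\ge3$, imposes $je+1$ conditions on forms of degree $j$ whenever $je+1\le M_j$.

\begin{prop}\label{smallj}
For fixed $j$ and $d\gg0$, the bundle $\F_j$ of a general map is balanced.
\end{prop}

\begin{proof}
For $j=1$, take $n$ monomials including $x_0^d$ and $x_1^d$, with exponents as evenly spaced as possible. Let $j\ge2$ and use induction. It suffices to compute $\K_{i,j}$ when $|i+1-s_j|\le1$, so $i\to\infty$ with $d$. Write $(i+1)\nu_{j-1}=(j-1)d'+g$ with $0\le g<j-1$. Then
\[d-d'=\frac{i+1}{j}\Bigl(M_j-\frac{\nu_{j-1}}{j-1}\Bigr)+O(1).\]
Put $e_0=\lfloor(M_j-1)/j\rfloor$. Since $j<\nu_{j-1}/(j-1)<M_j$, we have $0\le d-d'-3g\le(i+1-g)e_0$ and $d'>i+g$ for large $d$.

Take a general map $f'$ of degree $d'$. At distinct points of $f'^{-1}(H)$, attach $g$ unmarked chains of degree $3$, and at most $i+1-g$ general rational curves in $H$ of degree at most $e_0$, so that the total degree is $d$. Specialize by Lemma~\ref{split}. Then move each chain into $H$ so that its first and third lines cross, as in Lemma~\ref{flat}(a).

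The attached curves lie in at most $i+1$ fibers of $\P^1\times H$. By Lagrange interpolation, they impose independent conditions in bidegree $(i,j)$. The other points where the graph of $f'$ meets $\P^1\times H$ are general, since the roots of $f'_n$ and the values of the other forms at these roots are arbitrary. So the restrictions of limit forms to $\P^1\times H$ lie in a space of dimension
\[\max\{0,\ (i+1)M_j-j(d-d')+g-d'\}=\max\{0,\ (i+1)\nu_j-jd\}.\]

If a limit form equals $T_nF$, then $F\in\K_{i,j-1}(f')$, and $F$ vanishes at the $g$ crossings in their respective fibers. By induction $\K_{i,j-1}(f')$ has dimension $g$, and $\K_{i,j-2}(f')=0$. So a nonzero $F$ is not divisible by $T_n$, and it vanishes on $\{p\}\times H$ for at most $i$ values of $p$. We can therefore choose the $g$ fibers and crossings one at a time so that they force $F=0$.
\end{proof}

\section{Equations of Rees algebras}

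Corollary~\ref{unmixed} controls multiplication by the $T$'s. To count minimal generators, we must also compare its image with the multiples of equations of lower $x$-degree. We do this first, and then prove the main theorem.

\subsection{Mixed bidegrees}

Put
\[b=(i+1)\nu_j-jd,\qquad\alpha=i\nu_{j+1}-(j+1)d,\qquad b'=\nu_{j+1}-\alpha.\]
We call $(i,j,d)$ \emph{mixed} if $0<b<\nu_j$ and $0<\alpha<\nu_{j+1}$, that is, if $i-1<s_{j+1}<i<s_j<i+1$. Then $b=b_{i,j}$ and $b'=b_{i,j+1}$. Let $\Z(f,i)$ be the space of triples
\[(a_0,a_1,w)\in\K_{i-1,j+1}^{\oplus2}\oplus(U_1\otimes\K_{i,j})\quad\text{with}\quad a_0+xa_1=\mu(w),\]
where $\mu$ denotes multiplication. For general $f$ and large $j$ in the mixed case, $\K_{i-1,j}=\K_{i-2,j+1}=0$, so $\Z(f,i)\cong\ker\mu_{i,j}$.

\begin{prop}\label{mixed}
Let $j\to\infty$, let $(i,j,d)$ be mixed, and let $f$ be general of degree $d$. Then $\dim\Z(f,i)=\max\{0,nb-b'\}$.
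\end{prop}

For the proof we break $\P^1$ itself into components.

\begin{dfn}
Put $e=\lceil j^{6/5}\rceil$. A \emph{tail} of type $(t,\delta,g)$, where $t\ge0$ and $0\le g<rj$, consists of a general map $f_*$ of degree $\delta-e$ and a general sparse chain $G$ of degree $e$ starting at $f_*(\infty)$, with a set $X$ of $g$ extra nodes. We require that
\[\tau:=(j+1)(\delta-e)-t\nu_{j+1}\ge0.\]
For $k=j,j+1$, put $h_k=(t+1)\nu_k-k\delta+g$ and
\[J_k=\{s(\infty)\mid s\in\K_{t,k}(f_*),\ s(\infty)|_G=0\}\subset U_k.\]
\end{dfn}

By Corollary~\ref{unmixed}, the condition $\tau\ge0$ gives $\K_{t-1,j+1}(f_*)=0$. So for $k=j,j+1$, an element of $\K_{t,k}(f_*)$ is determined by its value at $\infty$, and $\dim J_k=\max\{0,h_k\}$. If $nh_j\le h_{j+1}$, the same corollary for $\Omega(j+1)$ shows that $U_1\otimes J_j\to J_{j+1}$ is injective. Put $\kappa=\nu_{j+1}-(1+\frac1j)\nu_j\asymp j^m$. Then
\begin{equation}\label{kappa}
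(t+1)\kappa=h_{j+1}-(1+\tfrac1j)h_j+\tfrac gj,\qquad\tau=\nu_{j+1}-h_{j+1}+o(j^m),
\end{equation}
and in the same way
\begin{equation}\label{kappa2}
(i+1)\kappa=2\nu_{j+1}-b'-b+O(j^m).
\end{equation}

\begin{lem}\label{glue}
Take tails indexed by $p=0$, or by $p=0,\infty$. Suppose that $i'=i-\sum t_p\ge1$ and $d'=d-\sum\delta_p>0$. Let $f'$ be a general map of degree $d'$ sending each $p$ to the far end of $G_p$. Let $\Z'\subset\Z(f',i')$ consist of the triples in which every component $s$, of $T$-degree $k$, satisfies $s(p)\in J^p_k$ and $s'(p)|_{X_p}=0$ for each $p$. Then $\dim\Z(f,i)\le\dim\Z'$ for general $f$.
\end{lem}

\begin{proof}
Glue the point $\infty$ of the source of each tail to the point $p$ of a central $\P^1$. Map the central component by a general map $\hat f$ with matching values, so that the total degree is $d$. Smooth this tree together with its map. On it, take a line bundle of degree $i'$ on the center and $t_p$ on the tails, and another of degree $1$ on the center and $0$ on the tails. These deform to $\O(i)$ and $\O(1)$. They and their ratio have $H^1=0$, so their spaces of sections vary without jumping.

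A limit of triples restricts on the center to an element of $\Z(\hat f,i')$. Its components restrict on each tail to elements of $\K_{t_p,k}$ of that tail, which are determined by their values at the node. So restriction to the center is injective. Now split off the chains $G_p$ from $\hat f$, using Lemma~\ref{split}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mixed}]
Put $\gamma=\dim\K_{i,j+1}-nb=2\alpha+b'-nb$. If $\gamma\le0$, then $U_1\K_{i,j}=\K_{i,j+1}$ by Corollary~\ref{unmixed}, and we are done. Assume $\gamma>0$, and put $b^*=\max\{b',nb\}$.

\emph{Case 1: $b^*\ge j^{m+1/2}$.} We use two tails, which will allow us to bound $a_0$, $a_1$, and $w$ separately. Choose integers $\gamma_0,\gamma_\infty\in[0,\alpha]$, differing by at most one, with
\[\gamma_0+\gamma_\infty=\min\{\gamma,2\alpha\}=2\nu_{j+1}-b'-b^*.\]
Put $t_p=\lceil\gamma_p/\kappa\rceil$. Since $r$ and $rj-1$ are coprime, we can choose $\delta_p$ and $g_p$ so that $h^p_{j+1}-nh^p_j=\gamma_p$. By \eqref{kappa}, $h^p_j$ is positive and $\asymp j^m$. Hence $\delta_p\gtrsim j^m$,
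\[h^p_{j+1}\le\nu_{j+1}-b^*/2+O(j^m),\]
and $\tau_p>0$. By \eqref{kappa2}, $i'\kappa=b^*-b+O(j^m)$, so $i'\gtrsim j^{1/2}$. Also $jd'=(i'-1)\nu_j-b+O(j^m)$, so $d'\gtrsim j^{m+1/2}$. Thus Lemma~\ref{glue} applies.

Let $(a_0,a_1,w)\in\Z'$. Then $a_0(0)=\mu(w(0))$ lies in $B=U_1J^0_j$, which has dimension $h^0_{j+1}-\gamma_0=O(j^m)$. So $a_0$ belongs to the space of $s\in\K_{i'-1,j+1}(f')$ with
\[s(0)\in B,\qquad s(\infty)\in J^\infty_{j+1},\qquad s'(0)|_{X_0}=0,\qquad s'(\infty)|_{X_\infty}=0.\]
We claim that this space has dimension at most $\alpha-\gamma_0$. Split off from $f'$ at $\infty$ a sparse chain $G'$ of degree $e'$, with a set $X'$ of $g'\le j$ extra nodes, where $(j+1)e'-g'=h^\infty_{j+1}$. The bound on $h^\infty_{j+1}$ allows us to apply Corollary~\ref{unmixed} to the map of the tail at $\infty$ and the chain $G_\infty\cup G'$. It shows that no nonzero element of $J^\infty_{j+1}$ vanishes on $G'$.

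So in the limit $s$ has degree at most $i'-2$, and its coefficient of $x^{i'-2}$ vanishes on $X_\infty\cup X'$. Proposition~\ref{fibers} applies, because $\dim B=o(i'j^{m-1/4})$. Its expected dimension is
\[(i'-2)\nu_{j+1}+h^0_{j+1}-\gamma_0-(j+1)(d'-e')-g_0-g_\infty-g'=\alpha-\gamma_0\ge0.\]
This proves the claim. Symmetrically, $a_1$ lies in a space of dimension at most $\alpha-\gamma_\infty$.

Suppose $a_0=a_1=0$. Then $w$ has coefficients in $H^0(\Omega(j+1))$, and $w(0)=w(\infty)=0$ because the maps $U_1\otimes J^p_j\to J^p_{j+1}$ are injective. Apply Corollary~\ref{unmixed} to $w/x$, in degree $i'-2$, with the points $X_0$ and $X_\infty$. The expected dimension is $\gamma_0+\gamma_\infty-\gamma\le0$, so $w=0$. Therefore
\[\dim\Z'\le2\alpha-\gamma_0-\gamma_\infty=\max\{0,nb-b'\}.\]

\emph{Case 2: $b^*<j^{m+1/2}$.} We use a single tail, at $0$, and reduce to Case 1. Choose $t$ with $\kappa\le\nu_{j+1}-b'-(t+1)\kappa<2\kappa$, and then choose $\delta$ and $g$ with $h_j=0$. By \eqref{kappa} and \eqref{kappa2}, $\tau-b'$ is positive and $\asymp j^m$, and $t\asymp i'\asymp j$. Also $i'\nu_j-jd'=b+g$, so $d'\asymp j^{m+1}$. Since $J_j=0$, the space $\Z'$ is contained in the space $\Z''\subset\Z(f',i')$ defined by
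\[w(0)=0,\qquad w'(0)|_X=0,\qquad a_1(0)|_G=0,\qquad a_1'(0)|_X=0.\]

We first bound $\dim\Z''$. By Corollary~\ref{unmixed}, $w$ lies in a space of dimension $nb$. If $w=0$, then $a_0=-xa_1$, so $a_1$ has degree at most $i'-2$. Split off at $0$ a sparse chain $G'$, with at most $j$ extra nodes, such that $\chi_{j+1}(G\cup G')=0$. Theorem~\ref{chains}(a) forces $a_1(0)=0$ in the limit. Corollary~\ref{unmixed}, applied to $a_1/x$ and the extra nodes of $G\cup G'$, then gives dimension $(i'-1)\nu_{j+1}-(j+1)(d'+e)=\tau-b'$. Hence
\[\dim\Z''\le nb-b'+\tau=O(j^{m+1/2}).\]

Next, the map $\Z''\to U_{j+1}$ given by $a_1(0)$ is injective. Indeed, a triple in its kernel is divisible by $x$, and the quotient lies in $\Z(f',i'-1)$. For $(i'-1,j,d')$, the values of $b$ and $\alpha$ are $b+g=O(j^{m+1/2})$ and $\tau-b'+(j+1)e\asymp j^m$. So this triple of integers is mixed, and its value of $b'$ is $\sim\nu_{j+1}$. Case 1 gives $\Z(f',i'-1)=0$.

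Let $B$ be the image of $\Z''$. It depends only on $f'$ and $G$, so the map $f_*$ of the tail may be chosen general with respect to $B$. Now $\Z'$ embeds in $\{s\in\K_{t,j+1}(f_*)\mid s(\infty)\in B\}$, and $\dim B=o(tj^{m-1/4})$. By Proposition~\ref{fibers}, with $0$ and $\infty$ exchanged,
\[\dim\Z'\le\max\{0,\dim B-\tau\}\le\max\{0,nb-b'\}.\qedhere\]
\end{proof}

\subsection{The minimal generators}

\begin{thm}\label{main}
For each $n\ge5$ there is a $d_0$ with the following property. Let $I\subset\k[x_0,x_1]$ be generated by $n$ general forms of degree $d\ge d_0$, and let $\K$ be the ideal of equations of its Rees algebra. Then for all $i\ge0$ and $j\ge1$:
\begin{itemize}
\item[(a)] $\dim\K_{i,j}=\max\{0,(i+1)\nu_j-jd\}$.
\item[(b)] $\K$ has exactly $\max\{0,b_{i,j}-nb_{i,j-1}\}$ minimal generators of bidegree $(i,j)$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Corollary~\ref{unmixed} and Proposition~\ref{smallj}. For (b), we show that every $\mu_{i,j}$ has maximal rank. We may assume that its source and target are nonzero, so $i-1<s_{j+1}<s_j<i+1$. For fixed $j$, the difference $s_j-s_{j+1}$ is a positive constant times $d$. So by increasing $d_0$ we may take $j$ as large as we wish.

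If $s_j\le i$, use Lemma~\ref{easy}. If $s_{j+1}\ge i$, then $\overline\K$ agrees with $\K$ in both bidegrees. Corollary~\ref{unmixed} for $\Omega(j+1)$ then gives $\dim\ker\mu_{i,j}=\max\{0,nb_{i,j}-b_{i,j+1}\}$. The remaining case is Proposition~\ref{mixed}.

Finally, only finitely many open conditions on $f$ are needed. Choose $j_1$ with $s_{j_1}\le1$. If $\F_{j_1}$ is balanced, then $H^1(\F_j)=0$ for all $j\ge j_1$, so all these $\F_j$ are balanced and the ideal of $\C$ is $(j_1+1)$-regular. Thus for $j>j_1$ the map $\mu_{0,j}$ is onto, and so is $\mu_{i,j}$ for $i\ge1$ by Lemma~\ref{easy}.
\end{proof}

The case $i=0$ reads as follows.

\begin{cor}\label{curves}
Let $r\ge4$, and let $\C\subset\P^r$ be a general rational curve of sufficiently large degree. Then $H^0(\O(1))\otimes H^0(\I_\C(j))\to H^0(\I_\C(j+1))$ has maximal rank for every $j$. So the ideal of $\C$ has the fewest generators allowed by its Hilbert function.
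\end{cor}

We can also read off the size of a minimal presentation.

\begin{cor}
Fix $n\ge5$ and let $d\to\infty$. For general forms, the number of minimal generators of $\K$ is $\asymp d^{\,n/(n-1)}$, and their largest $T$-degree is $\sim((n-1)!\,d)^{1/(n-2)}$.
\end{cor}

\begin{proof}
We have $s_{j-1}-s_j\asymp d/j^r$. So for a small constant $\epsilon$ and $j\le\epsilon d^{1/r}$, there are exactly $\sum_ib_{i,j}=\nu_j$ generators of $T$-degree $j$. Their total is $\asymp d^{1+1/r}$.

All other generators have $i=O(d^{1/r})$. For a given $i$, let $j_0$ be the least $j$ with $s_j<i+1$. The kernel of $\O_{\P^r}^{\,i+1}\to f_*\O(i)$ is $(j_0+1)$-regular, so the generators of $x$-degree $i$ have $T$-degree $j_0$ or $j_0+1$. In these degrees $\dim\K_{i,j}=O(d)$ by Theorem~\ref{main}(a). This gives the upper bound. The value of $j_0$ is largest for $i=0$, where $j_0^{r-1}/r!\sim d$.
\end{proof}

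\subsection{Some examples}

\begin{ex}
Let $n=5$, so that $\nu_1=4$, $\nu_2=14$, and $\nu_3=34$. Let $d$ be a large multiple of $476$. The minimal generators of $T$-degree at most three consist of $4$ in bidegree $(d/4,1)$, $14$ in bidegree $(d/7,2)$, and $34$ in bidegree $(3d/34,3)$. Only the first four lie in the range covered by \cite{mad}. The whole ideal has $\asymp d^{5/4}$ minimal generators.
\end{ex}

\begin{ex}\label{quintic}
Theorem~\ref{main}(b) fails for $n=d=5$. Here $b_{0,2}=4$ and $b_{0,3}=19$, so the formula predicts that the ideal of $\C\subset\P^4$ is generated by quadrics. But a general point of $\P^5$ lies on a trisecant plane of the rational normal quintic. So $\C$ has a trisecant line, and every quadric containing $\C$ contains that line.
\end{ex}

\begin{thebibliography}{99}
\bibitem{ah} J. Alexander and A. Hirschowitz, An asymptotic vanishing theorem for generic unions of multiple points, \emph{Invent. Math.} 140 (2000).
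\bibitem{be} E. Ballico and Ph. Ellia, The maximal rank conjecture for nonspecial curves in $\P^n$, \emph{Math. Z.} 196 (1987).
\bibitem{bc} A. T. Blomenhofer and A. Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.
\bibitem{bus} L. Bus\'e, On the equations of the moving curve ideal of a rational algebraic plane curve, \emph{J. Algebra} 321 (2009).
\bibitem{ccd} T. Cortadellas Ben\'itez, D. Cox, and C. D'Andrea, The Rees algebra of parametric curves via liftings, arXiv:1810.02077.
\bibitem{cd} T. Cortadellas Ben\'itez and C. D'Andrea, Minimal generators of the defining ideal of the Rees algebra associated to a rational plane parameterization with $\mu=2$, arXiv:1301.6286.
\bibitem{cox} D. Cox, The moving curve ideal and the Rees algebra, \emph{Theoret. Comput. Sci.} 392 (2008).
\bibitem{chw} D. Cox, J. W. Hoffman, and H. Wang, Syzygies and the Rees algebra, \emph{J. Pure Appl. Algebra} 212 (2008).
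\bibitem{dan} C. D'Andrea, Moving curve ideals of rational plane parametrizations, arXiv:1308.6790.
\bibitem{hh} R. Hartshorne and A. Hirschowitz, Droites en position g\'en\'erale dans l'espace projectif, in \emph{Algebraic Geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, Springer, 1982.
\bibitem{hir} A. Hirschowitz, Sur la postulation g\'en\'erique des courbes rationnelles, \emph{Acta Math.} 146 (1981).
\bibitem{hs} A. Hirschowitz and C. Simpson, La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\P^n$, \emph{Invent. Math.} 126 (1996).
\bibitem{ida90} M. Id\`a, On the homogeneous ideal of the generic union of lines in $\P^3$, \emph{J. Reine Angew. Math.} 403 (1990).
\bibitem{ida99} M. Id\`a, Generators for the generic rational space curve: low degree cases, Lecture Notes in Pure and Appl. Math. 206, Dekker, 1999.
\bibitem{kpu11} A. Kustin, C. Polini, and B. Ulrich, Rational normal scrolls and the defining equations of Rees algebras, \emph{J. Reine Angew. Math.} 650 (2011).
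\bibitem{kpu17} A. Kustin, C. Polini, and B. Ulrich, The bi-graded structure of symmetric algebras with applications to Rees rings, \emph{J. Algebra} 469 (2017).
\bibitem{lar} E. Larson, The Maximal Rank Conjecture, arXiv:1711.04906.
\bibitem{lau} F. Lauze, Rang maximal pour $T_{\P^n}$, arXiv:alg-geom/9506010.
\bibitem{mad} J. Madsen, Equations of Rees algebras of ideals in two variables, arXiv preprint, 2015.
\bibitem{sid} J. Sidman, On the Castelnuovo--Mumford regularity of products of ideal sheaves, \emph{Adv. Geom.} 2 (2002), arXiv:math/0110184.
\end{thebibliography}

\end{document}
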